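# Exact Gates and Constant-Overhead Simulation of Quantum Dynamics on Topological Quantum Hardware

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulating quantum dynamics with Fibonacci anyons has required approximating each gate of the propagator by a braid, so that a time step grows more expensive as the simulation becomes longer or more accurate. We show that fusing anyons during the computation removes this growth. A gate can be performed exactly, with probability one and at finite expected cost, if and only if its matrix is proportional to one over the field $\mathbb Q(e^{i\pi/5})$. Hadamard and Toffoli gates are examples. Consequently, a circuit of $G$ gates with $s$ distinct, arbitrary rotation angles can be run to error $\varepsilon$ with $O(G+s\log^{5/2}(G/\varepsilon))$ anyon operations on average. We apply this bound to two-level, multilevel, spin-boson and molecular propagators, and prove that no method which compiles one step into a braid and repeats it can match the scaling. No number-theoretic conjecture is used.

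## I. Introduction: Braids, Fusion & the Cost of Precision

A topological quantum computer stores information in the fusion space of non-Abelian anyons and processes it by exchanging them [1]. For Fibonacci anyons, with fusion rule $\tau\times\tau=1\oplus\tau$, braids approximate every unitary [2]. Polley and Tuckerman [3] recently built a framework for chemical dynamics on this fact. They split a short-time propagator into small unitaries, compile each with the Solovay–Kitaev (SK) algorithm, and repeat the resulting braid.

Errors accumulate in such a scheme, so a circuit of $G$ gates with total error $\varepsilon$ is compiled to accuracy $\varepsilon/G$ per gate. The SK algorithm then needs $O(G\log^{3.97}(G/\varepsilon))$ exchanges [4]. Kuperberg lowered the exponent below $1.45$ [5], and Yehuda lowered it below $1.14$ for single-qubit gates [6]. Kliuchnikov, Bocharov and Svore reached exponent $1$, with a running time that rests on a number-theoretic conjecture [7]. Two-qubit braids have been improved by iterative constructions [8] and large searches [9]. In all of these methods the cost per gate diverges with $G/\varepsilon$.

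Measurement offers another route. The closest earlier result is that of Bigelow and Levaillant [10], who performed one entangling gate, a controlled rotation by $2\pi/5$, exactly. They used braiding, fusion and collective charge measurements. For ordinary qubits, reusable catalyst states reduce the cost of repeated rotations [11–13], and adaptive circuits allow compilation to a discrete gate set with constant overhead [14]. These qubit constructions take their discrete gates as exact. Approximating those gates by braids would bring the logarithm back.

In this work we determine all gates that Fibonacci anyons can perform exactly by braiding and pairwise fusion, and show that each has finite expected cost. To our knowledge, no exact protocol for a Hadamard or Toffoli gate was known in this model. The price of precision is then paid once per distinct angle, however many times the angle is used. Complete proofs are in the **Supplementary Information**.

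## II. Exact Gates from Braiding and Fusing Anyons

We allow three *operations*, each of unit cost:

- creating a pair from the vacuum;
- exchanging two neighboring anyons;
- fusing two neighbors and observing whether the result is $1$ or $\tau$.

A *protocol* may choose each operation according to earlier outcomes.

Let $\mathcal H_n$ be the fusion space of $n$ anyons with trivial total charge. Put $\varphi=(1+\sqrt5)/2$, $\omega=e^{i\pi/5}$ and $K=\mathbb Q(\omega)$. We use the orthogonal basis of fusion trees, whose squared norms are powers of $\varphi$ (Sec. S1). A *logical space* $\mathcal D$ is a finite-dimensional Hilbert space with an orthogonal basis whose squared norms lie in $K$. A vector or matrix is *rational* if its entries in these bases lie in $K$.

**Theorem 1.** *Let $W:\mathcal D\to\mathcal H_n$ and $E:\mathcal D\to\mathcal H_m$ be isometries, with $W$ proportional to a rational matrix. There is a protocol that halts with probability one and turns $Wv$ into $Ev$ exactly, up to a global phase, for every unknown $v$, if and only if $E$ is proportional to a rational matrix. In that case the protocol can be chosen to have finite expected cost, independent of $v$.*

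A gate $U$ is the case $E=WU$. The protocol repeats an attempt until it succeeds, as in forced measurements [15] and repeat-until-success circuits [16]. Each attempt braids the data with an ancilla that serves as a program [17], and then fuses the surplus anyons. The braid is only approximate, but its error is known. We choose the ancilla to cancel that error exactly on success, and to make every failure reveal nothing about $v$. A failure then only moves the data into a new, known encoding.

To obtain ordinary qubits, let $\cup$ be a vacuum pair and $\Theta$ the state of three anyons with trivial charge. In $\mathcal H_5$, set

$$|0\rangle=\varphi^{-1}\,\Theta\otimes\cup,\qquad |1\rangle=\varphi^{-1}\cup\otimes\,\Theta. \tag{1}$$

These states are orthonormal, and fusing the first two anyons reads out the qubit. By Theorem 1, preparation and the NOT, Hadamard, CNOT and Toffoli gates are exact and have constant expected cost. So does $R(\pi/5)$, where $R(\theta)=\mathrm{diag}(1,e^{i\theta})$.

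Physical propagators also contain angles that Theorem 1 excludes. Once the exact gates are available, these can be supplied by the catalyst towers of Refs. [11,12].

**Theorem 2.** *Consider a circuit, possibly adaptive, of preparations, readouts, Hadamard, CNOT and Toffoli gates, and gates $R(\theta)$ with $\theta$ in a set of $s$ real numbers. Suppose that on every input it uses at most $G$ gates on average, where $G\ge s$. For $0<\varepsilon<1/2$, Fibonacci anyons reproduce its output to trace distance $\varepsilon$ at expected cost*

$$O\!\left(G+s\log^{5/2}(G/\varepsilon)\right). \tag{2}$$

*The implied constant is absolute. For $s=0$ the simulation is exact.*

As with wires in a circuit, Eq. (2) does not charge for carrying whole five-anyon blocks between gates, which leaves their state unchanged. If all anyons must stay in one row and these moves are charged, the bound still holds in two cases: nearest-neighbor circuits with $s=0$, and circuits with a fixed number of qubits and angles (Sec. S5).

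Every one-qubit gate is, up to phase, a product of three gates $R(\theta)$ and two Hadamards. Any fixed finite set of qubit gates therefore has $s=O(1)$. Zhang *et al.* [14] compile polynomial-size circuits of arbitrary one- and two-qubit gates into adaptive circuits over a discrete set, with constant overhead at inverse-polynomial error. Theorem 2 carries their result over to Fibonacci anyons, which removes the dependence on $s$ in that regime. Our proofs do not use it.

## III. Dynamics of a Two-Level System

In its eigenbasis, the propagator of a two-level system over one time step is $R(\theta)$ up to phase. By Theorem 2, $r$ steps cost $O(r+\log^{5/2}(r/\varepsilon))$. An isolated two-level system could of course be propagated in a single step. It is useful here because it already shows the limits of braiding alone.

**Proposition 3.**

*(a) Fix an isometry $W:\mathbb C^2\to\mathcal H_n$ and $\varepsilon\le1/4$. For at least half of all $\theta\in[0,2\pi)$, any braid $b$ for which $b^tW$ is within $\varepsilon$ of $WR(\theta)^t$, in operator norm and up to phase, for all $t\le r$, has length at least $\log(r/4\varepsilon)/\log(2n)$.*

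*(b) No braid, on any number of anyons and in any encoding, performs the rational gate $\frac15\left(\begin{smallmatrix}3&-4\\4&3\end{smallmatrix}\right)$ exactly.*

*(c) No protocol of bounded worst-case length performs the Hadamard gate on the qubit (1) exactly.*

By (a), compiling one step on a fixed register and repeating it costs $\Omega(r\log(r/\varepsilon))$, whichever compiler is used. Parts (b) and (c) show that Theorem 1 needs both measurement and a running time that is bounded only on average.

## IV. Multilevel Systems: Double Wells and Reaction Rates

An $N$-level propagator, such as that of a double well in a truncated basis, fits on $\lceil\log_2N\rceil$ qubits. It factors exactly into $O(N^2)$ CNOT and one-qubit gates [18]. The same angles recur in every step, so $r$ steps cost

$$O\!\left(N^2\left[r+\log^{5/2}(Nr/\varepsilon)\right]\right). \tag{3}$$

The probabilistic imaginary-time step used for reaction rates in Ref. [3] is a $2N$-level unitary followed by a readout. Equation (3) therefore also bounds one run of $r$ such steps. It does not improve their postselection probability.

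## V. Condensed Phase and Molecular Systems

After the chain mapping [19], a spin-boson model with $M$ modes and $f$ Fock levels per mode has a Trotter step made of $O(M)$ two-site unitaries of dimension at most $f^2$ [3]. Thus $s=O(Mf^4)$ and $G=O(Mf^4r)$, and the expected cost is

$$O\!\left(Mf^4\left[r+\log^{5/2}(Mfr/\varepsilon)\right]\right). \tag{4}$$

Compiling the same circuit gate by gate gives $O(Mf^4r\log^{3.97}(Mfr/\varepsilon))$ with the SK algorithm, and $O(Mf^4r\log(Mfr/\varepsilon))$ with an optimal braid compiler. In Eq. (4), the cost per step stops depending on $r$ and $\varepsilon$ once $r$ exceeds the logarithmic term.

Similarly, suppose a molecular Hamiltonian is mapped to $L$ Pauli strings of weight at most $w$. Each factor of a Trotter step needs one rotation and $O(w)$ fixed gates, so $r$ steps cost

$$O\!\left(Lwr+L\log^{5/2}(Lwr/\varepsilon)\right). \tag{5}$$

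In Eqs. (3)–(5), $\varepsilon$ is the error relative to the discretized dynamics. The constants do not depend on the couplings or the time step, so the bounds remain valid when the step is reduced to control the Trotter error.

## VI. Outlook

Braiding and pairwise fusion give Fibonacci anyons an exact gate set, namely all gates proportional to matrices over $\mathbb Q(e^{i\pi/5})$. Gate counts for quantum dynamics then transfer to this hardware with a constant factor and an additive setup cost.

The result is asymptotic and assumes ideal operations. The constant produced by our proof is far too large for practical use, and rare runs need many ancillary anyons. We claim no advantage at the system sizes of Ref. [3], and we report no numerical results. Short protocols for the Hadamard and Toffoli gates are the natural next goal, followed by other universal anyon models.

---

# Supplementary Information

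## S1. Diagrams and Rational States

We use the standard diagrams of the Fibonacci model [1,20]. They are built from cups $\cup$, caps $\cap$, crossings $\sigma^{\pm1}$ and a rotation-invariant vertex $Y:\tau\to\tau\otimes\tau$, scaled so that $Y^\dagger Y=1$. Strands slide over and under vertices. A closed loop has value $\varphi$ around trivial charge and $-1/\varphi$ around charge $\tau$. On two strands,

$$P_1=\varphi^{-1}\cup\cap,\qquad P_\tau=YY^\dagger=1-P_1,\qquad \sigma=\omega^{-4}P_1+\omega^{3}P_\tau .$$

Three strands have a one-dimensional sector of charge $1$ and a two-dimensional sector of charge $\tau$. In the latter, the two orders of fusion are related by

$$F=\begin{pmatrix}\varphi^{-1}&\varphi^{-1/2}\\ \varphi^{-1/2}&-\varphi^{-1}\end{pmatrix}.$$

The state in Eq. (1) is $\Theta=(Y\otimes1)\cup$.

Fusion trees form an orthogonal basis of $\mathcal H_n$, whose dimension $D_n$ is a Fibonacci number. Their squared norms are nonnegative powers of the unit $\varphi$. In $\mathcal H_4$ the trees $e_0,e_1$ have squared norms $\varphi^2,\varphi$. Expanding crossings and using $P_\tau=1-P_1$ shows that closed diagrams take values in $\mathbb Z[\omega]$. Hence every diagram has a matrix over $\mathbb Z[\omega]$ in the tree bases. An operator between strands is called rational if it is a $K$-linear combination of diagrams.

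The Kraus operators of a fusion are $\varphi^{-1/2}\cap$ and $Y^\dagger$. A sequence of operations with prescribed outcomes therefore acts as a nonzero multiple of a *single* diagram. Conversely, every single diagram arises in this way, since $Y$ is a cup followed by $Y^\dagger$.

This proves the "only if" part of Theorem 1. A halting record that can occur gives a diagram $A$ with $AW\ne0$ and $AWv\in\mathbb CEv$ for all $v$. Hence $E\propto AW$.

For the other direction we use two published results.

- **Density** [2]. For $n\ge4$, braids are dense in $\mathrm{PU}(\mathcal H_n)$. Three-strand braids are projectively dense on the charge-$\tau$ sector.
- **SK theorem** [4]. A finite inverse-closed set generating a dense subgroup of $\mathrm{SU}(2)$ approximates every element to error $\eta$ by an efficiently computable word of length $O(\log^4(1/\eta))$.

The *size* of a rational vector or matrix is the largest bit length that occurs when its entries are written in the basis $1,\omega,\omega^2,\omega^3$ over a common denominator. A braid of length $L$ has size $O(L)$. By Cramer's rule, a fixed number of products and inversions in dimension $2^{O(n)}$ multiplies sizes by $2^{O(n)}$. Taking the field norm shows that a nonzero number of size $h$ has modulus at least $2^{-O(h)}$.

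We write $\Xi(n)$ for any bound of the form $2^{2^{O(n)}}$. Bounds this crude will suffice.

## S2. Approximating a Unitary on the Whole Fusion Space

**Lemma 1.** *For $N\ge4$ and $0<\eta<1/2$, every unitary on $\mathcal H_N$ is within $\eta$, up to phase, of a braid of length $\Xi(N)\log^4(1/\eta)$.*

*Proof.* Put $D=D_N$. Let $S$ act on the first three anyons as $\sigma_1^5=P_1-P_\tau$ in their charge-$\tau$ sector, and as zero in their charge-$1$ sector. It is rational, Hermitian, traceless and nonzero.

The commutator subgroup of the three-strand braid group is finitely generated. It is dense in $\mathrm{SU}(2)$ on the first sector and trivial on the second. The SK theorem therefore approximates $e^{itS}$ for every real $t$.

The real span of the conjugates of $S$ by braids of length at most $j$ grows strictly with $j$ until it is invariant. By density, it then contains all traceless Hermitian matrices. So these have a basis $S_1,\dots,S_{D^2-1}$ of conjugates by braids of length at most $D^2$. The Gram matrix of this basis is rational, invertible and of size $2^{O(N)}$. The map $t\mapsto\sum_j t_jS_j$ thus has least singular value $\mu\ge1/\Xi(N)$.

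This map is the derivative at zero of $t\mapsto-i\log\prod_je^{it_jS_j}$, whose second derivative is at most $D^{O(1)}$ on a ball of radius $D^{-O(1)}$. By the quantitative inverse function theorem, the image contains a ball of radius $\mu^2/D^{O(1)}$.

Up to phase, any unitary is $e^{iA}$ with $A$ traceless and $\|A\|\le2\pi$. For an integer $q\le\Xi(N)$, the matrix $A/q$ lies in that ball. Then $e^{iA}=(e^{iA/q})^q$ is a product of at most $qD^2$ braid conjugates of gates $e^{itS}$. Approximate each to error $\eta/(qD^2)$. ∎

## S3. Exact Preparation of Rational States

**Lemma 2.** *Every nonzero rational operator is a nonzero multiple of a single diagram.*

*Proof.* **A unipotent diagram.** Put $T(c)=P_1+cP_\tau$. Then $\sigma^5=T(-1)$ and $\sigma^3\propto T(\omega)$. Rotating the diagram $P_\tau$ by a quarter turn gives

$$\cup\cap-\varphi^{-1}\cdot1=T(-1/\varphi).$$

To invert this operator, encircle two strands by a doubled loop with $\sigma^5$ inserted in it. The $P_1$ term of the insertion contributes $1$, and the $P_\tau$ term contributes minus a single loop. The diagram therefore equals

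$$(1-\varphi)P_1+(1+\varphi^{-1})P_\tau=-\varphi^{-1}T(-\varphi^2).$$

So $T(-\varphi)=T(-\varphi^2)T(-1/\varphi)T(-1)$ is a multiple of a diagram.

Let $T_j$ act on strands $j,j+1$ of three. In the charge-$\tau$ sector, use the orthonormal basis labeled by the charge $1,\tau$ of the first pair. Then

$$T_2(-1/\varphi)=F\begin{pmatrix}1&0\\0&-1/\varphi\end{pmatrix}F=\begin{pmatrix}0&\varphi^{-1/2}\\ \varphi^{-1/2}&\varphi^{-2}\end{pmatrix},$$

$$T_2(-1/\varphi)\,T_1(-1)\,T_2(-\varphi)\,T_1(-1)=-\begin{pmatrix}1&0\\2\varphi^{-3/2}&1\end{pmatrix}.$$

This commutator is $1$ in the charge-$1$ sector. Its square is therefore $1+X$, where the rational operator $X$ kills states whose first pair has charge $\tau$. It maps the states whose first pair has charge $1$ injectively into those with charge $\tau$.

**Linear combinations.** Let $n\ge4$. For $w\in\mathcal H_n$, write $Yw\in\mathcal H_{n+1}$ for the result of splitting its first anyon. Fix a tree $a\in\mathcal H_{n+1}$ that begins with a cup. Then $Xa=Yu$ for a nonzero rational $u\in\mathcal H_n$.

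Let $\Gamma$ be the group of pure $n$-strand braids that become trivial when the first strand is deleted. It has $n-1$ generators of length at most $2n$. It is normal in the pure braid group, which has finite index and so is projectively dense. It also contains the nonscalar element $\sigma_1^2$. Since $\mathrm{PU}(\mathcal H_n)$ is simple, $\Gamma$ is projectively dense and acts irreducibly.

Doubling the first strand of $g\in\Gamma$ gives a braid $\hat g$ with $\hat ga=a$ and $\hat gYw=Ygw$. Adjoin the scalar $\omega$ to $\Gamma$, with $\hat\omega=T_1(\omega)$. For every $g$ and every number $x$,

$$\hat g(1+xX)\hat g^{-1}(a+Yw)=a+Y(w+x\,gu). \tag{S1}$$

The $\mathbb Q$-span of the vectors $gu$ is a $K$-subspace whose complex span is $\mathcal H_n$. It therefore contains every rational vector. As $-1=\omega^5$, each rational $v$ has a positive integer multiple $v'$ that is a sum of vectors $gu$. Repeating Eq. (S1) with $x=1$ builds $a+Yv'$, and $Y^\dagger$ then leaves $v'$.

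This proves the lemma for vectors, the cases $n\le3$ being trivial. Bending input legs into outputs turns an operator into a vector, and bending them back gives the general statement. ∎

Lemma 2 gives postselected circuits with no useful bound on their success probability. The next lemma makes them efficient. It uses the familiar device of doing arithmetic on ratios of amplitudes [21].

**Lemma 3.** *A nonzero rational vector $v\in\mathcal H_n$ of size $h\ge1$ can be prepared exactly, up to normalization, at expected cost $\Xi(n)h^{c}$. The constant $c$ is absolute.*

*Proof.* **Numbers.** Put $[x]=e_0+xe_1\in\mathcal H_4$. The rules

$$[x]\otimes[y]\mapsto[x+y],\qquad [x]\otimes[y]\mapsto[xy],\qquad [x]\otimes\psi\mapsto(1+xX)\psi$$

extend to three fixed rational operators, the last acting on three strands of $\psi$. Lemma 2 realizes each by a fixed postselected circuit. For $|x|,|y|\le1$, each circuit succeeds with probability at least an absolute constant $p>0$. For the third, this follows from $(1+xX)^{-1}=1-xX$.

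A number $x\in[-1,1]$ with $h'$ binary digits has a formula of depth $O(\log h')$, with leaves $0,\pm1,\frac12$ and all intermediate values in $[-1,1]$. Indeed, form each power of $\frac12$ by a balanced product, add the required powers by a balanced sum, and multiply by the sign.

Evaluate this formula recursively. When a node fails, fuse away its remaining anyons and prepare its two inputs again. The expected cost at depth $j$ obeys $c_j\le(2c_{j-1}+O(1))/p$. Hence $[x]$ costs $(h')^{O(1)}$.

**Vectors.** We may assume $n\ge4$. By the growing-span argument of Lemma 1, the rational vectors have a $\mathbb Q$-basis $g_iu$, $1\le i\le4D_n$, in which each $g_i$ has length $2^{O(n)}$.

The two embeddings of $K$ other than the identity and complex conjugation send $\varphi$ to $-1/\varphi$. After multiplying $v$ by $\varphi^{O(h)}$, we may therefore assume that every Galois conjugate of every coordinate of $v$ has modulus at most $\|v\|$. The coefficients of those coordinates in $1,\omega,\omega^2,\omega^3$ are then $O(\|v\|)$. Consequently

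$$v=\sum_ix_i\,g_iu,\qquad x_i\in\mathbb Q,\qquad |x_i|\le\Xi(n)\|v\|.$$

Rescale $v$ by clearing the denominators of the $x_i$ and dividing by a power of two, so that $\frac12\le\max_i|x_i|\le1$. Each $x_i$ now has $2^{O(n)}h$ binary digits, and $\|v\|\ge1/\Xi(n)$.

Prepare the tree $a$ by postselection, which succeeds with probability $2^{-O(n)}$. Apply Eq. (S1) once for each $i$, consuming $[x_i]$. With probability at least $p^{4D_n}$ this gives $a+Yv$. Fusing the first pair then gives $v$ with probability $\|v\|^2/(\|a\|^2+\|v\|^2)\ge1/\Xi(n)$. Restarting after any failure gives the stated cost. ∎

## S4. Proof of Theorem 1

Call a nonzero rational map $W:\mathcal D\to\mathcal H_n$ an *encoding* if $W^\dagger W$ is scalar, and write $\hat W$ for its normalization. Rescale the two maps in the theorem so that they are encodings. Let $d=\dim\mathcal D$. By appending vacuum pairs to $E$, to be fused away at the end, we may assume $D_{m+1}\ge d^2$. Constants in this section may depend on $\mathcal D$ and $E$.

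**Lemma 4.** *Let $\ell$ be sufficiently large and put $\delta=2^{-2^{\ell^2}}$. Suppose the data are held in an encoding $W$ of size $h$ on $n\le\ell$ anyons. There is an attempt of expected cost $\Xi(\ell)h^c$ whose outcome probabilities do not depend on the data. With probability $1-O(\ell\delta)$, it leaves the data exactly in the encoding $E$. Otherwise it leaves them exactly in a known encoding of size $\Xi(\ell)h$ on at most $3\ell$ anyons.*

*Proof.* **Step 1: the measurement.** Choose $N\in\{2\ell,2\ell+1\}$ with $N-m=2k$ even. In a group of $N$ anyons, repeatedly fuse the last two. Stop at the first result $\tau$, or after $k$ results $1$.

Let $\Pi_0$ be the projector for $k$ results $1$. For $1\le j\le k$, let $\Pi_j$ be the projector for a first $\tau$ at step $j$. These rational projectors sum to the identity. We identify the range of $\Pi_0$ with $\mathcal H_m$. For $j\ge1$, the rank of $\Pi_j$ is $D_{N-2j+1}\ge d^2$.

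**Step 2: an ideal interaction.** In $\mathcal H_{N-n}$, select distinct normalized trees

$$p_0,\qquad p_{j\nu}\ \ (2\le j\le k,\ 1\le\nu\le d^2),\qquad q_\alpha\ \ (1\le\alpha\le dD_m).$$

This is possible for large $\ell$, because there are $O(\ell)$ of them and $N-n\ge\ell$. Let $\mathcal P$ be their span and $\mathcal Q$ the span of the $q_\alpha$. The index $i$ will run over $0$ and the pairs $j\nu$.

Fix vectors $u_1,\dots,u_{d^2}\in\mathcal D$ such that the operators $|u_\nu\rangle\langle u_\nu|$ form a basis of the Hermitian operators and sum to $1$. To obtain them, take any basis of rank-one projectors and multiply each on both sides by the inverse square root of their sum [22].

Let $f_{j1},\dots,f_{jd^2}$ be orthonormal vectors in the range of $\Pi_j$. Let $E_\alpha:\mathcal D\to\mathcal H_m$ be the matrix units in orthonormal bases. Define $C:\mathcal D\otimes\mathcal P\to\mathcal H_N$ by

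$$
\begin{aligned}
C(v\otimes p_0)&=\sqrt{1-\delta}\,\hat Ev,\\
C(v\otimes q_\alpha)&=\sqrt{\delta/d}\,E_\alpha v,\\
C(v\otimes p_{j\nu})&=\langle u_\nu|v\rangle f_{j\nu}.
\end{aligned}
$$

Then

$$CC^\dagger=(1-\delta)\hat E\hat E^\dagger+\delta\,\Pi_0+\sum_{j,\nu}\|u_\nu\|^2|f_{j\nu}\rangle\langle f_{j\nu}|\le1,$$

and $\Pi_1C=0$. For large $\ell$ there is an isometry $\iota$ from $\mathcal D\otimes\mathcal P$ into the range of $\Pi_1$. Hence $J=C+\iota\sqrt{1-C^\dagger C}$ is an isometry.

Some unitary on $\mathcal H_N$ therefore sends $\hat Wv\otimes p$ to $J(v\otimes p)$. By Lemma 1, there are a braid $b$ of length $\Xi(\ell)$ and a phase $e^{i\chi}$ such that

$$B(v\otimes p):=e^{i\chi}\,b(\hat Wv\otimes p)\qquad\text{satisfies}\qquad\|B-J\|\le\delta^2.$$

The map $B$ is proportional to a rational map, although $J$ need not be.

**Step 3: making success exact.** Define $L:\mathcal P\to\mathrm{Hom}(\mathcal D,\mathcal H_m)$ by $L(p)v=\Pi_0B(v\otimes p)$, and give the target the Hilbert–Schmidt norm. On $\mathcal Q$, the map $L$ is within $O(\delta^2)$ of $\sqrt{\delta/d}$ times a unitary. So $L|_{\mathcal Q}$ is bijective, with inverse of norm $O(\delta^{-1/2})$.

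Let $\pi$ project onto the orthogonal complement of $\mathbb CE$, and put

$$\tilde p_i=p_i-(L|_{\mathcal Q})^{-1}\pi L(p_i).$$

Since $\|\pi L(p_i)\|=O(\delta^2)$, there are scalars $\kappa_i$ with

$$L(\tilde p_i)=\kappa_i\hat E,\qquad |\kappa_0|^2=1-O(\delta),\qquad \|\tilde p_i-p_i\|=O(\delta^{3/2}). \tag{S2}$$

The map $1-(L|_{\mathcal Q})^{-1}\pi L$ is rational, because the scalar in $L$ cancels. Thus $\varphi^{e_i/2}\tilde p_i$ is rational, where $\varphi^{e_i}$ is the squared norm of the tree underlying $p_i$.

**Step 4: making failure uninformative.** Define Hermitian operators $Q_{ji}$ on $\mathcal D$ by

$$\langle v|Q_{ji}|v\rangle=\|\Pi_jB(v\otimes\tilde p_i)\|^2 .$$

They are rational, since the normalizations of $W$ and $p_i$ enter only through their squares. For $j\ge2$, up to an error $O(\delta^{3/2})$, the operator $Q_{ji}$ equals $|u_\nu\rangle\langle u_\nu|$ if $i=j\nu$ and vanishes otherwise.

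Set $t_0=1$. We seek real weights $t_{j\nu}$ such that

$$\sum_it_iQ_{ji}=\delta\cdot1\qquad(2\le j\le k). \tag{S3}$$

This is a square system of $(k-1)d^2$ real equations. Without the errors, it is block diagonal with a bounded inverse, and its solution is $t_{j\nu}=\delta$. In the maximum norm, the errors change its matrix by $O(\ell\delta^{3/2})$ and its right side by $O(\delta^{3/2})$. For large $\ell$ it therefore has a unique solution, and

$$t_{j\nu}=\delta+O(\delta^{3/2})>0.$$

In a basis of rational Hermitian operators, the coefficients of the system lie in $K\cap\mathbb R=\mathbb Q(\sqrt5)$. So do the $t_i$.

**Step 5: storing the weights coherently.** Every positive $t\in\mathbb Q(\sqrt5)$ has the form $\lambda^2(a_1+a_2\varphi)$, with $\lambda\in\mathbb Q(\sqrt5)$ and integers $a_1,a_2\ge0$. To see this, multiply $t$ by the square of its denominator and by an even power of $\varphi$, until the result $y$ and its conjugate $y'$ satisfy $y\ge\varphi^2|y'|$. Then

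$$a_1=\frac{y/\varphi+\varphi y'}{\sqrt5}\ge0,\qquad a_2=\frac{y-y'}{\sqrt5}\ge0.$$

Sizes grow by at most a constant factor. Now write $a_1$ and $a_2$ as sums of four squares, a device used for gate synthesis in Ref. [23]. It follows that $t$ is the squared norm of a rational combination of any eight orthogonal rational vectors, four of squared norm $1$ and four of squared norm $\varphi$.

Take a further register of $\lfloor\ell/4\rfloor$ four-anyon blocks. Half of its product vectors have squared norm an even power of $\varphi$, and half an odd power. After rescaling by powers of $\varphi$, they supply a separate set of eight vectors for each $i$, for large $\ell$.

We can thus choose mutually orthogonal vectors $z_i$ in this register, with $\|z_i\|^2=t_i$ and $\varphi^{-e_i/2}z_i$ rational. The ancilla

$$\Psi=\sum_i\tilde p_i\otimes z_i$$

is then rational, and $\|\Psi\|^2=1+O(\ell\delta)$.

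**Step 6: the attempt.** Prepare $\Psi$ beside the data by Lemma 3. Apply $b$ to the first $N$ anyons, and perform the measurement of Step 1 on them. Outcome $j$ gives the unnormalized state

$$\sum_i\Pi_jB(v\otimes\tilde p_i)\otimes z_i. \tag{S4}$$

For $j=0$, Eq. (S2) shows that this is $\hat Ev\otimes\sum_i\kappa_iz_i$. The last register is unentangled and is fused away. This outcome has probability at least $|\kappa_0|^2/\|\Psi\|^2=1-O(\ell\delta)$.

For $j\ge2$, Eq. (S3) and the orthogonality of the $z_i$ show that (S4) has squared norm $\delta\|v\|^2$. The squared norms of all outcomes sum to $\|\Psi\|^2\|v\|^2$, so that of $j=1$ is also a constant times $\|v\|^2$.

Every failure that can occur therefore acts on $v$ as a multiple of an isometry. It is also proportional to a rational map, so it defines an encoding on at most $N-1+\ell\le3\ell$ anyons.

Finally, $b$ and $\delta$ have size $\Xi(\ell)$, and Steps 3–6 use linear algebra in dimension $2^{O(\ell)}$. Hence $\Psi$ and the new encoding have size $\Xi(\ell)h$. Lemma 3 gives the cost. ∎

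**Summing over attempts.** Take $\ell_0\ge n$ large, and repeat Lemma 4 with $\ell_i=3^i\ell_0$ until an attempt succeeds. Choose $A\ge1$ so that both factors $\Xi(\ell)$ in that lemma are at most $2^{2^{A\ell}}$.

By induction, the encoding before attempt $i$ has size at most $2^{2^{A\ell_i}}h_0$, where $h_0$ is its initial size. Attempt $i+1$ is reached only if attempt $i$ fails. The expected cost is therefore at most

$$h_0^c\,2^{2^{A\ell_0}}+h_0^c\sum_{i\ge0}O(\ell_i)\;2^{-2^{\ell_i^2}}\;2^{(c+1)2^{3A\ell_i}}<\infty .$$

The probability of failing forever is zero. Each halting record acts on $\mathcal D$ as a scalar multiple of $E$, so the protocol also works on data entangled with other blocks. This proves Theorem 1. ∎

The classical work in an attempt consists of linear algebra, the constructions of Lemmas 1 and 3, and four-square decompositions. The last take expected polynomial time unconditionally [24]. The total is $\Xi(\ell)h^{O(1)}$, so a sum of the same form shows that the expected classical time per gate is also finite.

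## S5. Proof of Theorem 2

Each exact gate has bounded expected cost, whatever the state and the earlier outcomes. It suffices to count these gates, and the case $s=0$ follows at once.

For $s\ge1$ we use the catalysis identity of Gidney and Fowler [11], arranged in a tower as in Ref. [12]. The construction is theirs. We include the analysis because we need to count all gates, including Clifford gates.

Stop the circuit if it exceeds $\bar G=\lceil2G/\varepsilon\rceil$ gates. By Markov's inequality, this changes the output by at most $\varepsilon/2$. Put $j_*=\lceil\log_{4/3}\bar G\rceil$.

**The tower.** Fix one angle $\theta$ and put $\theta_j=2^j\theta$. Level $j<j_*$ holds a catalyst $R(\theta_j)|+\rangle$ and an initially empty slot for a spare copy. A call to level $j$ applies $R(\theta_j)$ to a qubit $x$ in one of two ways.

*If the slot is empty*, place a qubit $y$ in it in the state $|+\rangle$. Let $z$ denote the catalyst bit. Compute $\mu=\mathrm{maj}(x,y,1-z)$ into an ancilla, call level $j+1$ on it, and uncompute it. Then replace $z$ by $z'=x\oplus y\oplus z$. The integer identity

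$$z+2\mu=x+y+z'$$

shows that $R(\theta_j)$ has acted on both $x$ and $y$, and that the catalyst is restored. The qubit $y$ is now a spare.

*If the slot is full*, apply a CNOT from $x$ to the spare and read out the spare. The two results are equally likely. Result $0$ applies $R(\theta_j)$. Result $1$ applies $R(-\theta_j)$ up to phase, which we correct by calling level $j+1$ on $x$.

Level $j_*$ applies its rotation directly.

**The count.** Suppose first that the catalysts and the top-level rotations are perfect. Let $N_j$ be the number of calls to level $j$ for this angle. The two cases alternate, and each call makes at most one further call. Thus

$$N_{j+1}\le N_j,\qquad \mathbb EN_{j+1}\le\tfrac34\,\mathbb EN_j+\tfrac14,\qquad \mathbb EN_j\le(\tfrac34)^j\,\mathbb EN_0+1 .$$

Summed over the angles, the expected number of calls below the top level is $O(G+sj_*)$, and each uses $O(1)$ exact gates. The expected number of top-level calls is at most $s+1$.

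**The error.** At most $q=sj_*+\bar G$ rotations remain to be approximated: those preparing the catalysts and those at the top level.

The Hadamard gate and $R(\pm\pi/5)$ generate a dense subgroup of $\mathrm{SO}(3)$. Indeed, a proper closed subgroup containing a rotation of order ten preserves its axis, and the Hadamard gate moves that axis. Kuperberg's theorem [5] gives, for any finite inverse-closed dense generating set, approximations to error $\eta$ of length $O(\log^{3/2}(1/\eta))$.

Take $\eta=\varepsilon/(2q\bar G)$, so that the words have length $\Lambda=O(\log^{3/2}(G/\varepsilon))$. Replacing the rotations one at a time changes the joint state of the output and the measurement record by at most $q\eta=\varepsilon/(2\bar G)$. The total error is therefore at most $\varepsilon$.

Preparing the catalysts uses $O(sj_*\Lambda)$ gates. The remaining gate count is a function of the record and never exceeds $O(\bar G(j_*+\Lambda))$. The change in the distribution of the record thus changes its expectation by $O(j_*+\Lambda)$. The expected total is $O(G+sj_*\Lambda)$, which is Eq. (2). ∎

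**Anyons in one row.** The protocol of Theorem 1 uses only neighboring anyons, so nearest-neighbor circuits with $s=0$ need no extra moves. Swapping two five-anyon blocks takes 25 exchanges. For a fixed number of qubits and angles, store level $j$ at distance $O(j+1)$ from the data. The moves then add $\sum_{j\le j_*}O(j+1)\,\mathbb EN_j=O(G+j_*^2)$ to the expected cost, which is within Eq. (2).

## S6. Proof of Proposition 3

(a) Suppose one braid works for both $\theta$ and $\theta'$, and take $\Delta\equiv\theta-\theta'$ in $[-\pi,\pi]$. For every $t\le r$, the gate $R(t\Delta)$ is within $2\varepsilon$ of a scalar. Hence $|e^{it\Delta}-1|\le4\varepsilon\le1$. Induction on $t$ gives $|t\Delta|\le\pi/3$, and the case $t=r$ then gives $|\Delta|\le2\pi\varepsilon/r$.

One braid therefore serves at most a fraction $2\varepsilon/r$ of the angles. There are at most $(2n)^L$ braid words of length at most $L$. Those shorter than $\log(r/4\varepsilon)/\log(2n)$ serve at most half of the angles.

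(b) This is an arithmetic obstruction of the kind studied in Refs. [7,25]. A braid and its inverse have matrices over $\mathbb Z[\omega]$, so ratios of its eigenvalues are algebraic integers. If $bW=e^{i\chi}WU$, the same holds for $U$. The given gate has eigenvalue ratio $(-7+24i)/25$, which is not an algebraic integer.

(c) Fix any classical random choices. Run the protocol on $|0\rangle$ and read out the result. Each record has probability equal to a closed diagram times an integer power of $\varphi$, which is an algebraic integer. A protocol of bounded length has finitely many records. The probability of reading $0$ is then an algebraic integer, so it cannot be $1/2$. ∎
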